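\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cconv}{\overline{conv}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A counting proof that the binary tree space is not SCD]{A counting proof that the binary tree space is not slicely countably determined}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives an elementary proof of the theorem of L\~oo and Perreau that the positive unit ball of the binary tree space is not slicely countably determined. Each of the uncountably many branches of the tree defines a slice, and one inequality shows that no slice lies in infinitely many of these. The same count yields a short proof of the known fact that this space has renormings with unconditional constant arbitrarily close to~1 whose unit balls are not slicely countably determined.
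\end{abstract}

\maketitle

\section{Introduction}

The class of slicely countably determined (SCD) Banach spaces is due to Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska \cite{AKMMS10}; the definitions are recalled in Section~\ref{section:preliminaries}. A separable space belongs to this class if it has the Radon--Nikod\'ym property or contains no copy of $\ell_1$, and does not if it has the Daugavet property. It was asked in \cite{AKMMS10} whether all spaces with an unconditional basis are SCD. Kadets, Mart\'in, Mer\'i and Werner \cite{KMMW13} showed that the unit ball is an SCD set when the basis is 1-unconditional. L\~oo and Perreau then answered the question negatively with the binary tree space $X_T$.

\begin{theorem}[{\cite[Theorem~1.3]{LP26}}]\label{thm:main}
The set $B_{X_T}^+$ of positive elements of the unit ball of $X_T$ is not SCD. Hence $X_T$, which has a 1-unconditional basis, is not an SCD space.
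\end{theorem}

The only earlier proof we know of is the original one, which follows the argument for spaces with the Daugavet property and has three stages \cite[Theorems~2.2 and~3.6, Remark~2.3]{LP26}. First, weakly null sequences along infinite antichains are used to show that $\sup_{y\in S}\norm{x+y}=2$ for every positive unit vector $x$ and every slice $S$ of $B_{X_T}^+$. Next, given slices $S_n$, points $x_n\in S_n$ are chosen recursively so that $\norm{x_1+\dots+x_n}>n-\eps$. Finally, a weak$^*$ cluster point of functionals norming these sums separates all the $x_n$ from the origin.

Our purpose is to replace these three stages by a count. For each branch $\beta$ of the tree, the points of $B_{X_T}^+$ whose sum along $\beta$ is less than 1 form a slice $H_\beta$. We show that \emph{every slice is contained in only finitely many of the $H_\beta$}. Since there are uncountably many branches, this proves the theorem. The argument deals with one slice and finitely many vectors at a time. It needs no Daugavet-type condition, no recursion and no weak convergence, and it uses neither the Hahn--Banach theorem nor weak$^*$ compactness.

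The ingredients have precedents. Raising a branch sum to 1 at a node beyond the support of a vector comes from the proof of \cite[Theorem~3.6]{LP26}. Testing a functional on nodes taken from distinct branches is a standard device in tree spaces, used for another purpose in \cite[Lemma~3.13]{LP26}. Uncountability of a set of functionals appears as an obstruction to the SCD property in the work of Langemets, L\~oo, Mart\'in and Rueda Zoca on $L_1$-preduals \cite[Theorem~2.25]{LLMRZ24}. Our contribution is the finiteness statement above and the direct proof that it gives. None of these earlier results is assumed.

The same statement leads quickly to the following theorem, proved for $K=2$ in \cite[Theorem~1.4]{LP26} and in general by Ribeiro and Rodr\'iguez-Vidanes \cite[Section~6]{RR26}.

\begin{theorem}\label{thm:renorming}
For every $K>1$, the space $X_T$ has an equivalent norm for which the canonical basis is $K$-unconditional and the unit ball is not SCD.
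\end{theorem}

The note is organized as follows. Section~\ref{section:preliminaries} contains the definitions. In Section~\ref{section:tree} we describe $X_T$, and then prove Theorem~\ref{thm:main} in Subsection~\ref{subsec:main} and Theorem~\ref{thm:renorming} in Subsection~\ref{subsec:renorming}. Section~\ref{section:comments} records two more consequences of the count.

\section{Preliminaries}\label{section:preliminaries}

As in \cite{LP26}, the scalars are real. Let $X$ be a Banach space, with closed unit ball $B_X$ and dual $X^*$, and let $A\subseteq X$ be non-empty, bounded and convex. A \emph{slice} of $A$ is a non-empty set of the form
\[
\{x\in A\colon f(x)>a\},\qquad f\in X^*,\ a\in\mathbb{R}.
\]
A family $(S_i)_{i\in I}$ of slices of $A$ is \emph{determining} if $A\subseteq\cconv\{x_i\colon i\in I\}$ for every choice of points $x_i\in S_i$. The set $A$ is \emph{SCD} if it has a countable determining family of slices. A separable space is \emph{SCD} if all its non-empty bounded convex subsets are.

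If $(S_i)_{i\in I}$ is determining, then \emph{every slice $H$ of $A$ contains some $S_i$}. Otherwise we could choose $x_i\in S_i\setminus H$ for all $i$, and these points would lie in a closed half-space disjoint from $H$. This is the easy half of \cite[Proposition~2.2]{AKMMS10}, and it is all we need about SCD sets.

\section{The binary tree space}\label{section:tree}

Let $T$ be the set of finite sequences of zeros and ones, the empty one included. Its elements are called \emph{nodes}. A \emph{branch} is the set of all finite initial segments of an infinite sequence of zeros and ones. The set $\B$ of branches is thus uncountable, and each branch has exactly one node of each length. The binary tree space $X:=X_T$ is the completion of the space of finitely supported real functions on $T$ under the norm
\[
\norm{x}:=\sup_{\beta\in\B}\sum_{t\in\beta}\abs{x(t)}.
\]
(The supremum in \cite{LP26} is over chains. This gives the same norm, as every chain lies in a branch.) The norm is monotone in the numbers $\abs{x(t)}$, so the unit vectors $(e_t)_{t\in T}$ form a 1-unconditional basis of $X$. We put
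\[
B_X^+:=\{x\in B_X\colon x(t)\geq0\text{ for all }t\in T\}.
\]
By truncation, the finitely supported elements of $B_X^+$ are dense in $B_X^+$.

Each $\beta\in\B$ gives a norm-one functional $f_\beta(x):=\sum_{t\in\beta}x(t)$. The set
\[
H_\beta:=\{x\in B_X^+\colon f_\beta(x)<1\}
\]
contains $0$, so it is a slice of $B_X^+$.

\subsection{The positive unit ball is not an SCD set}\label{subsec:main}
The proof rests on the following count.

\begin{lemma}\label{lem:count}
Every slice of $B_X^+$ is contained in $H_\beta$ for only finitely many $\beta\in\B$.
\end{lemma}

\begin{proof}
Let $S=\{x\in B_X^+\colon f(x)>a\}$ be a slice, and fix a finitely supported $y\in S$. Suppose that $S\subseteq H_{\beta_i}$ for distinct branches $\beta_1,\dots,\beta_k$. Choose nodes $t_i\in\beta_i$ of a common length, so large that the $t_i$ are distinct and longer than every node in the support of $y$. Put
\[
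y_i:=y+c_ie_{t_i},\qquad\text{where }c_i:=1-f_{\beta_i}(y)\in[0,1].
\]
A branch through $t_i$ agrees with $\beta_i$ on the support of $y$, so the sum of $y_i$ along it is~1. Along any other branch, $y_i$ has the same sum as $y$. Thus $y_i\in B_X^+\setminus H_{\beta_i}$, and therefore $f(y_i)\leq a$. No branch contains two of the $t_i$, so $\norm{c_1e_{t_1}+\dots+c_ke_{t_k}}\leq1$ and
\[
k\,\big(f(y)-a\big)\leq\sum_{i=1}^k f(y-y_i)=-f\Big(\sum_{i=1}^kc_ie_{t_i}\Big)\leq\norm{f}.
\]
Since $f(y)>a$, this bounds $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(S_n)$ be a sequence of slices of $B_X^+$. By Lemma~\ref{lem:count}, there are only countably many branches $\beta$ for which $H_\beta$ contains some $S_n$. As $\B$ is uncountable, some slice $H_\beta$ contains no $S_n$, and so $(S_n)$ is not determining.
\end{proof}

A space with the Daugavet property does not embed isomorphically into a space with an unconditional basis \cite[Corollary~2.7]{KSSW00}. So, as noted in \cite{LP26}, $X$ is also a separable non-SCD space into which no space with the Daugavet property embeds.

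\subsection{Small perturbations of the unit ball need not be SCD}\label{subsec:renorming}
To pass to a symmetric set, we tilt the slices $H_\beta$ so that they miss the points added to $B_X^+$.

\begin{proof}[Proof of Theorem~\ref{thm:renorming}]
Take $\eps\in(0,\frac12]$ with $(1-\eps)^{-1}\leq K$, and let
\[
D:=B_X^+\cup(-B_X^+)\cup(1-\eps)B_X,\qquad C:=\cconv(D).
\]
For $\eps=\frac12$, the set $C$ is the one used in \cite{LP26}. Since $C$ is symmetric and $(1-\eps)B_X\subseteq C\subseteq B_X$, it is the unit ball of an equivalent norm for which $(e_t)_{t\in T}$ is $K$-unconditional.

Fix a node $s$ of length one. For each of the uncountably many branches $\beta$ with $s\notin\beta$, put
\[
g_\beta(x):=x(s)-\eps f_\beta(x),\qquad G_\beta:=\{x\in C\colon g_\beta(x)>1-\eps^2\}.
\]
Then $G_\beta$ contains $e_s$, so it is a slice of $C$. The functional $g_\beta$ is at most $1-\eps$ on $B_X^+\setminus H_\beta$, at most $\eps$ on $-B_X^+$, and at most $(1+\eps)(1-\eps)$ on $(1-\eps)B_X$. None of these bounds exceeds $1-\eps^2$, so $G_\beta\cap D\subseteq H_\beta$.

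Every slice $S$ of $C$ meets $D$, because $C=\cconv(D)$. Hence, if $S\subseteq G_\beta$, then $S\cap B_X^+$ is non-empty and is a slice of $B_X^+$ contained in $H_\beta$. By Lemma~\ref{lem:count}, for a given $S$ this happens for only finitely many $\beta$. So for any sequence of slices of $C$, some $G_\beta$ contains none of them, and $C$ is not SCD.
\end{proof}

\section{Additional comments}\label{section:comments}

Lemma~\ref{lem:count} sharpens Theorem~\ref{thm:main} in two ways. The first concerns the size of determining families.

\begin{remark}
Every determining family of slices of $B_X^+$ has at least continuum many members. Indeed, each of the continuum many branches $\beta$ requires a member inside $H_\beta$, and each member serves only finitely many branches.
\end{remark}

The second concerns individual points. Following \cite{LLMRZ24}, a point $x$ of a bounded convex set $A$ is an \emph{SCD point} of $A$ if there is a sequence $(S_n)$ of slices of $A$ such that $x\in\cconv\{x_n\colon n\in\N\}$ whenever $x_n\in S_n$ for all $n$. As in Section~\ref{section:preliminaries}, every slice containing $x$ must then contain some $S_n$.

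\begin{remark}
If $x\in B_X^+$ and $f_\gamma(x)<1$ for some branch $\gamma$, then $x$ is not an SCD point of $B_X^+$. Indeed, the function $\beta\mapsto f_\beta(x)$ is a uniform limit of locally constant functions on the Cantor set $\B$, so it is continuous. Hence $x\in H_\beta$ for uncountably many $\beta$, and Lemma~\ref{lem:count} applies as before. The case of $\{0,1\}$-valued $x$ is \cite[Proposition~3.9]{LP26}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AKMMS10}
A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i and V.~Shepelska,
\emph{Slicely countably determined Banach spaces},
Trans. Amer. Math. Soc. \textbf{362} (2010), 4871--4900.

\bibitem{KMMW13}
V.~Kadets, M.~Mart\'in, J.~Mer\'i and D.~Werner,
\emph{Lushness, numerical index 1 and the Daugavet property in rearrangement invariant spaces},
Canad. J. Math. \textbf{65} (2013), 331--348.

\bibitem{KSSW00}
V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner,
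\emph{Banach spaces with the Daugavet property},
Trans. Amer. Math. Soc. \textbf{352} (2000), 855--873.

\bibitem{LLMRZ24}
J.~Langemets, M.~L\~oo, M.~Mart\'in and A.~Rueda Zoca,
\emph{Slicely countably determined points in Banach spaces},
J. Math. Anal. Appl. (2024); numbering as in arXiv:2311.03064.

\bibitem{LP26}
M.~L\~oo and Y.~Perreau,
\emph{A Banach space with an unconditional basis which is not slicely countably determined},
preprint (2026), arXiv:2603.12947.

\bibitem{RR26}
G.~Ribeiro and D.~L.~Rodr\'iguez-Vidanes,
\emph{The super Alternative Daugavet property, unconditional bases and SCD geometry},
preprint (2026), arXiv:2607.12880.

\end{thebibliography}

\end{document}
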